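\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\title{\large\textbf{Categorical representability of Severi--Brauer varieties\\
Représentabilité catégorique des variétés de Severi--Brauer}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
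\maketitle

\selectlanguage{french}
\begin{abstract}
Soit $X$ la variété de Severi--Brauer d'une algèbre simple centrale non déployée $A$. Novakovi\'c a conjecturé que la dimension de représentabilité catégorique de $X$ vaut $\ind(A)-1$ lorsque l'exposant de $A$ est égal à son indice. Nous montrons que cette valeur est atteinte exactement lorsque l'exposant et l'indice sont une même puissance d'un nombre premier. Pour les algèbres $p$-primaires, nous déterminons la meilleure majoration de cette dimension en fonction des indices des puissances de $A$. En particulier, sa plus grande valeur en indice $p^n$ et exposant $p^e$ est $p^n-p^{n-e}$.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
Let $X$ be the Severi--Brauer variety of a non-split central simple algebra $A$. Novakovi\'c conjectured that the categorical representability dimension of $X$ equals $\ind(A)-1$ whenever the exponent of $A$ equals its index. We show that this value is reached exactly when the exponent and the index are one and the same prime power. For $p$-primary algebras we determine the best upper bound for this dimension in terms of the indices of the powers of $A$. In particular, its largest value in index $p^n$ and exponent $p^e$ is $p^n-p^{n-e}$.
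\end{abstract}

\section{Introduction}

We work over an arbitrary field $F$. The letter $p$ denotes a prime, which may be the characteristic of $F$, and $\varphi$ is Euler's function. A smooth projective variety $X$ is categorically representable in dimension $m$ if its derived category has a semiorthogonal decomposition whose components all come from smooth projective varieties of dimension at most $m$. The least such $m$ is written $\rdim X$. This notion was introduced with rationality problems in view (see \cite{BB}, \cite{AB1}, \cite{AB2}). For the Severi--Brauer variety $\SB(A)$ of a central simple algebra $A$ whose exponent equals its index, Novakovi\'c \cite{Nov} conjectured that $\rdim\SB(A)=\ind(A)-1$, and proved it in index at most $3$. Our main result settles this conjecture in every index and extends the formula to all $p$-primary algebras as a sharp bound.

\begin{theo}\label{main}
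Let $A$ be a non-split central simple $F$-algebra.\\
1) The equality $\rdim\SB(A)=\ind(A)-1$ holds if and only if $\exp(A)=\ind(A)$ and this integer is a prime power. In all other cases $\rdim\SB(A)$ is smaller.\\
2) If $\exp(A)=p^e$, then
$$p^e-1\ \leq\ \rdim\SB(A)\ \leq\ c(A):=\sum_{j=0}^{e-1}\varphi\bigl(\ind(A^{\otimes p^j})\bigr).$$
Moreover there is a central division algebra $A'$ over an extension of $F$ such that $\ind(A'^{\otimes a})=\ind(A^{\otimes a})$ for all $a$ and $\rdim\SB(A')=c(A)$.
\end{theo}

Thus the conjecture is true in every prime power index and false in every index with two distinct prime factors. Section 2 collects the facts on Severi--Brauer varieties which we need, and section 3 presents categorical representability. The proofs are in section 4. The lower bounds rest on a divisibility property of the Euler form, valid for any semiorthogonal decomposition. The upper bound comes from twisted Fano complete intersections, and $A'$ is obtained by index reduction. We end by computing $\rdim$ for tensor products of algebras of degree $p$ and for some quadrics. This shows that $\rdim\SB(A)$ is not a function of the indices of the powers of $A$.

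\section{Generalities on Severi--Brauer varieties}

Background on central simple algebras may be found in \cite{GS} and \cite{Sal}. For $a\in\mathbb{Z}$, we write $A^a$ for any central simple algebra of Brauer class $a[A]$. The index of a tensor product divides the product of the indices, and by a theorem of Albert
\begin{equation}\label{albert}
\ind(A^a)\quad\text{divides}\quad \frac{\ind(A)}{\gcd(a,\ind(A))}.
\end{equation}
In particular, if $A$ is $p$-primary, $\ind(A^a)$ only depends on the $p$-adic valuation $v_p(a)$.

We denote by $\SB_r(A)$ the variety of right ideals of $A$ of dimension $r\cdot\deg(A)$, and we set $\SB(A)=\SB_1(A)$. The degree of every closed point of $\SB(A)$ is a multiple of $\ind(A)$, and some closed point has degree $\ind(A)$. The tensor product of ideals defines the Segre morphism $\SB(A)\times\SB(B)\to\SB(A\otimes B)$. Since $A$ is the tensor product of a matrix algebra and of its primary components, which are division algebras $A_p$ of $p$-power degree, there is a morphism
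\begin{equation}\label{segre}
\prod_{p\mid \ind(A)}\SB(A_p)\longrightarrow\SB(A).
\end{equation}

Set $X=\SB(A)$. A bar will indicate extension of scalars to an algebraic closure, so that $\bar X$ is a projective space. The dual of the tautological ideal on $X$ has endomorphism algebra $A$. For $a\geq0$, let $\cV_a$ be an indecomposable summand of its $a$-th tensor power. Then $D_a=\End(\cV_a)$ is the central division algebra of class $a[A]$, and
\begin{equation}\label{bundles}
\bar{\cV}_a\simeq\cO(a)^{\oplus\ind(A^a)},\qquad \mathcal{E}nd(\cV_a)=D_a\otimes_F\cO_X .
\end{equation}
By Quillen's theorem \cite[\S8, Theorem 4.1]{Qui}, the Grothendieck group $K(X)$ is generated by the classes $[\cV_a]$ with $0\leq a<\deg(A)$.

For a smooth quasi-projective variety $Y$, let $K(Y)^{(s)}\subset K(Y)$ be the subgroup generated by the coherent sheaves supported in codimension at least $s$. The map $[Z]\mapsto[\cO_Z]$ is a surjective ring homomorphism from $\CH(Y)$ to the graded ring of this filtration. It commutes with flat pull-backs, and it sends the Chern class $c_i(\cS)$ of a vector bundle of rank $r$ to the class of $\gamma^i([\cS]-r)\in K(Y)^{(i)}$ (see \cite[Chapter 15]{Ful} and \cite[\S2]{Kar2}). If $\cS$ is a sum of $r$ copies of a line bundle $\mathcal{L}$, then $\gamma^i([\cS]-r)=\binom{r}{i}([\mathcal{L}]-1)^i$.

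\section{Categorical representability}

We follow the terminology of \cite{AB1}. Let $W$ be a smooth projective $F$-variety and $\Db(W)$ its bounded derived category of coherent sheaves. All functors are exact and $F$-linear. One says that $W$ is \emph{categorically representable in dimension $m$} if there is a semiorthogonal decomposition $\Db(W)=\langle\cA_1,\dots,\cA_l\rangle$ into admissible subcategories such that each $\cA_i$ is equivalent to an admissible subcategory of $\Db(Y_i)$, for some smooth projective $F$-variety $Y_i$ of dimension at most $m$. The $Y_i$ need not be geometrically connected.

An object $V$ is \emph{exceptional} if $\End(V)$ is a division algebra and $\Hom(V,V[i])=0$ for $i\neq0$. The triangulated subcategory $\langle V\rangle$ which it generates is then admissible, and it is equivalent to the bounded derived category of finite-dimensional right $\End(V)$-modules. Bernardara \cite{Ber} showed that for $X=\SB(A)$ the bundles $\cV_a$ are exceptional and give a semiorthogonal decomposition
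\begin{equation}\label{sod}
\Db(X)=\langle\cV_0,\cV_1,\dots,\cV_{\deg(A)-1}\rangle .
\end{equation}

Over a splitting field each component of (\ref{sod}) becomes the derived category of a point, so lower bounds for $\rdim X$ have to be arithmetic. Auel and Bernardara \cite{AB2} related representability in dimension $0$ to rationality for del Pezzo surfaces of degree at least $5$, which include Severi--Brauer surfaces. Novakovi\'c \cite{Nov} obtained the values $1$ and $2$ in index $2$ and $3$. As far as we know, no Severi--Brauer variety had been shown to satisfy $\rdim X\geq3$. One difficulty is that all semiorthogonal decompositions of $\Db(X)$ have to be considered, and they are not classified.

We shall only use the Euler form $\chi(U,U')=\sum_i(-1)^i\dim_F\Hom(U,U'[i])$, which is bilinear on the Grothendieck group. Define
$$\delta_p(A)=\min\bigl\{\dim\operatorname{Supp}\mathcal{G}\ :\ \mathcal{G}\text{ coherent on }\SB(A),\ p\nmid\chi(\SB(A),\mathcal{G})\bigr\}.$$
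The set is not empty, because $\chi(X,\cO_X)=1$. In the language of Esnault--Levine--Wittenberg \cite{ELW} and Koll\'ar \cite{Kol}, this is the first dimension in which the intermediate index of $\SB(A)$ is prime to $p$. Our plan is to prove that $\rdim\SB(A)\geq\delta_p(A)$ and then to estimate $\delta_p(A)$. For the second step we adapt Karpenko's study of the filtration on $K(X)$, both when the index equals the exponent \cite{Kar1} and for generic algebras with prescribed indices \cite{Kar2}.

\section{Main results}

In this section $A$ is a non-split central simple $F$-algebra, $X=\SB(A)$, $N=\ind(A)$ and $D=\End(\cV_1)$. Thus $\dim_FD=N^2$, and $\cV_1$ is a left $D\otimes_F\cO_X$-module of rank $N$ over $\cO_X$. An \emph{action} of $D$ on an object $U$ of an $F$-linear category is a homomorphism of $F$-algebras $D\to\End(U)$.

\begin{prop}\label{euler}
Let $Y$ be a smooth projective $F$-variety with $\dim Y<\delta_p(A)$. If $D$ acts on two objects $U$ and $U'$ of $\Db(Y)$, then $\chi(U,U')$ is divisible by $pN^2$.
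\end{prop}

\begin{proof}
Let $\mathcal{M}$ be the category of coherent left $D\otimes_F\cO_Y$-modules. The cohomology sheaves of $U$ and $U'$ belong to $\mathcal{M}$. It is therefore enough to show that the Euler form of the underlying $\cO_Y$-modules takes values in $pN^2\mathbb{Z}$ on $K_0(\mathcal{M})\times K_0(\mathcal{M})$. We use a different set of generators in each variable.

Every object of $\mathcal{M}$ is a quotient of $D\otimes_F\mathcal{L}$ for some vector bundle $\mathcal{L}$. Since $Y$ is regular, it follows that $K_0(\mathcal{M})$ is generated by the objects $\cE$ of $\mathcal{M}$ which are locally free over $\cO_Y$. This is the first set.

To obtain the second, let $y$ be any point of the scheme $Y$ and put $m=\ind(A_{F(y)})$. Choose a closed point $z$ of degree $m$ on $X_{F(y)}$. Let $Z$ be its closure in $Y\times X$ with the reduced structure, and let $f\colon Z\to Y$ and $g\colon Z\to X$ be the projections. Then $\dim Z=\dim\overline{\{y\}}\leq\dim Y$. Set
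$$\xi_y=\sum_j(-1)^j\,[R^jf_*g^*\cV_1]\in K_0(\mathcal{M}).$$
All these sheaves are supported in $\overline{\{y\}}$, and those with $j>0$ vanish at $y$. The stalk of $f_*g^*\cV_1$ at $y$ is the fibre of $g^*\cV_1$ at $z$. It is a $D_{F(y)}$-module of dimension $Nm$ over $F(y)$, hence it is simple.

Let $\mathcal{M}_i\subset\mathcal{M}$ be the Serre subcategory of modules with support of dimension at most $i$. The quotient $\mathcal{M}_i/\mathcal{M}_{i-1}$ is the direct sum, over the points $y$ of dimension $i$, of the categories of $D\otimes_F\cO_{Y,y}$-modules of finite length. Taking lengths thus gives an exact sequence
$$K_0(\mathcal{M}_{i-1})\longrightarrow K_0(\mathcal{M}_i)\longrightarrow\bigoplus_{\dim\overline{\{y\}}=i}\mathbb{Z}\longrightarrow0 ,$$
in which the alternating sum defining $\xi_y$ is sent to the generator attached to $y$. By induction on $i$, the classes $\xi_y$ generate $K_0(\mathcal{M})$.

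Now let $\cE$ and $\xi_y$ be as above. The projection formula gives
$$\chi([\cE],\xi_y)=\chi(Z,f^*\cE^\vee\otimes g^*\cV_1).$$
The algebra $D^{\mathrm{op}}\otimes_FD\simeq M_{N^2}(F)$ acts on $f^*\cE^\vee\otimes g^*\cV_1$. This bundle is therefore a direct sum of $N^2$ copies of a bundle $\mathcal{G}$ on $Z$. Finally $\chi(Z,\mathcal{G})=\sum_j(-1)^j\chi(X,R^jg_*\mathcal{G})$ is divisible by $p$, because the sheaves $R^jg_*\mathcal{G}$ have support of dimension at most $\dim Y<\delta_p(A)$.
\end{proof}

\begin{cor}\label{lower}
Let $W$ be a smooth projective $F$-variety. If $\Db(W)$ contains an exceptional object $V$ with $\End(V)\simeq D$, then $\rdim W\geq\delta_p(A)$. In particular $\rdim X\geq\delta_p(A)$.
\end{cor}

\begin{proof}
Suppose that $\Db(W)=\langle\cA_1,\dots,\cA_l\rangle$, where $\cA_i$ embeds fully faithfully in $\Db(Y_i)$ and $\dim Y_i<\delta_p(A)$. Let $\pi_i\colon\Db(W)\to\cA_i$ be the projection functors of the decomposition, and let $\lambda_i$ be the left adjoint of the inclusion of $\cA_i$. We have $[V]=\sum_i[\pi_iV]$ in $K(W)$, hence
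$$N^2=\chi(V,V)=\sum_i\chi(V,\pi_iV)=\sum_i\chi(\lambda_iV,\pi_iV).$$
By functoriality $D$ acts on $\lambda_iV$ and $\pi_iV$, and on their images in $\Db(Y_i)$. By proposition \ref{euler} each term of the last sum is divisible by $pN^2$, which is absurd.
\end{proof}

To estimate $\delta_p(A)$, put $M=\deg(A)$ and $h=[\cO(1)]-1$, and consider the ring homomorphism
$$\rho\colon K(X)\longrightarrow K(\bar X)/pK(\bar X)=\mathbb{F}_p[h]/(h^M).$$
It sends $K(X)^{(s)}$ into the ideal $(h^s)$. Euler characteristics are unchanged by extension of scalars, so $\rho([\mathcal{G}])\neq0$ whenever $\chi(X,\mathcal{G})$ is prime to $p$.

\begin{prop}\label{exponent}
Let $q$ be the largest power of $p$ dividing $\exp(A)$. The image of $\rho$ lies in the subring generated by $h^q$, and $\delta_p(A)\geq q-1$.
\end{prop}

\begin{proof}
By (\ref{bundles}) we have $\rho([\cV_a])=\ind(A^a)(1+h)^a$. If $q$ does not divide $a$, then $p$ divides $\ind(A^a)$ and this element is zero. If $q$ divides $a$, then $(1+h)^a=(1+h^q)^{a/q}$. The first assertion follows from Quillen's theorem. As $q$ divides $M$, a non-zero element of the image of $\rho$ can belong to $(h^s)$ only if $s\leq M-q$. A sheaf with Euler characteristic prime to $p$ thus has support of dimension at least $(M-1)-(M-q)$.
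\end{proof}

We turn to upper bounds. When $\exp(A)=p^e$, we set $r_j=\ind(A^{p^j})$ and $w_j=p^jr_j$ for $0\leq j\leq e$. Then $w_0=N$, $w_e=p^e$, and $w_j$ divides $w_{j-1}$ by (\ref{albert}). Since $c(A)=\sum_{j<e}(r_j-r_j/p)$, $r_0=N$ and $r_e=1$, we have
\begin{equation}\label{codim}
\sum_{j=1}^e\frac{w_{j-1}-w_j}{p^j}=\sum_{j=1}^e\Bigl(\frac{r_{j-1}}{p}-r_j\Bigr)=N-1-c(A).
\end{equation}
Call a smooth projective $F$-variety $Y$ \emph{acyclic} if $H^0(Y,\cO_Y)=F$ and $H^i(Y,\cO_Y)=0$ for $i>0$. A product of acyclic varieties is acyclic.

\begin{prop}\label{upper}
1) If an acyclic variety $Y$ admits a morphism to $X$, then every component of (\ref{sod}) is equivalent to an admissible subcategory of $\Db(Y)$. Hence $\rdim X\leq\dim Y$.\\
2) There is such a variety of dimension $\sum_{p\mid N}c(A_p)$.
\end{prop}

\begin{proof}
1) Let $f\colon Y\to X$ be a morphism. By (\ref{bundles}), the pull-back map from $\Hom(\cV_a,\cV_a[i])$ to $\Hom(f^*\cV_a,f^*\cV_a[i])$ is the map $D_a\otimes H^i(X,\cO_X)\to D_a\otimes H^i(Y,\cO_Y)$, which is bijective for all $i$. Thus $f^*\cV_a$ is exceptional, and $Lf^*$ is an equivalence from $\langle\cV_a\rangle$ onto $\langle f^*\cV_a\rangle$.

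2) By (\ref{segre}) we may assume that $A$ is a division algebra of exponent $p^e$, so that $\bar X=\mathbb{P}^{N-1}$. Put $m_j=w_{j-1}/w_j-1$ and
$$\mathcal{W}=\bigoplus_{j=1}^e\cV_{p^j}^{\oplus m_j}.$$
The rank of $\mathcal{W}$ is $\sum_jm_jr_j=N-1-c(A)$ by (\ref{codim}). The bundle $\bar{\mathcal{W}}$ is a sum of very ample line bundles whose degrees add up to $\sum_jm_jw_j=N-p^e$. By Bertini's theorem, the sections of $\bar{\mathcal{W}}$ whose zero scheme is smooth of dimension $c(A)$ contain a non-empty open subset of the space of all sections. The field $F$ is infinite since $A$ is not split, so one of these sections is defined over $F$. Let $Y\subset X$ be its zero scheme. Apart from $\cO_{\bar X}$, the terms of the Koszul resolution of $\cO_{\bar Y}$ are sums of line bundles $\cO(-b)$ with $0<b<N$. These have no cohomology on $\mathbb{P}^{N-1}$, hence $Y$ is acyclic.
\end{proof}

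The product (\ref{segre}) is used in the same way to bound the canonical dimension of $X$, see \cite{CKM}. To show that proposition \ref{upper} is optimal for $p$-primary algebras, we use the generic construction of \cite{Kar2}. It relies on the following index reduction formula \cite{MPW}, due to Schofield and Van den Bergh \cite{SvdB} when $r=1$. If $C$ and $C'$ are central simple algebras over a field $L$ and $r$ divides $\deg(C)$, then
\begin{equation}\label{reduction}
\ind\bigl(C'_{L(\SB_r(C))}\bigr)=\gcd_{1\leq i\leq\deg(C)}\ \frac{r}{\gcd(i,r)}\,\ind(C'\otimes C^{-i}).
\end{equation}

\begin{theo}\label{generic}
Assume that $\exp(A)=p^e$. Let $B$ be a central division algebra of degree and exponent $N$ over an extension $k$ of $F$, for instance the generic division algebra of degree $N$. Let $B_j$ be the division algebra of class $p^j[B]$, and set
$$T=\prod_{j=1}^e\SB_{r_j}(B_j),\qquad E=k(T),\qquad A'=B_E .$$
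Then $\ind(A'^a)=\ind(A^a)$ for all $a$, and $\rdim\SB(A')=\delta_p(A')=c(A)$.
\end{theo}

\begin{proof}
We begin with the indices. The exponent of $B^a$ is $N/\gcd(a,N)$, so by (\ref{albert}) this is also its index, and it is a multiple of $\ind(A^a)$. In particular $r_j$ divides $\deg(B_j)$, and $T$ is well defined.

Suppose that an extension $L/k$ has the property that $\ind(A^a)$ divides $\ind(B_L^a)$ for all $a\in\mathbb{Z}$. By (\ref{albert}) applied to $A^{p^j}$, the integer
$$\frac{r_j}{\gcd(i,r_j)}\,\ind\bigl(B_L^{a-ip^j}\bigr)$$
is a multiple of $\ind(A^{ip^j})\cdot\ind(A^{a-ip^j})$, hence of $\ind(A^a)$. By (\ref{reduction}) the function field of $\SB_{r_j}(B_j)$ over $L$ has the same property as $L$. Starting from $k$ and taking $j=1,\dots,e$ in turn, we see that $E$ has this property. Conversely $T$ has an $E$-point, so $\ind(A'^{p^j})$ divides $r_j$ for $1\leq j\leq e$, and this also holds for $j=0$. Hence $\ind(A'^{p^j})=r_j$ for $0\leq j\leq e$, which proves the first assertion. In particular $A'$ is a division algebra and $c(A')=c(A)$.

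By corollary \ref{lower} and proposition \ref{upper}, it remains to prove that $\delta_p(A')\geq c(A)$. Put $S=\SB(B)$. For the rest of the proof, $\cV_a$ denotes the bundles on $S$ and $\rho$ is the map $K(S_E)\to\mathbb{F}_p[h]/(h^N)$.

By (\ref{bundles}) we have $B_j\otimes_k\cO_S\simeq\mathcal{E}nd(\cV_{p^j})$. The projection $S\times T\to S$ is therefore the fibre product of the Grassmann bundles of rank $r_j$ subbundles of $\cV_{p^j}$, a subbundle $\cS$ corresponding to the ideal $\mathcal{H}om(\cV_{p^j},\cS)$. Let $\cS_j$ be the restriction of the $j$-th tautological subbundle to $S_E$, the generic fibre of $S\times T\to T$. The ideal defining $\cS_j$ comes from an ideal of $(B_j)_E$, so that
$$\bar{\cS}_j\simeq\cO(p^j)^{\oplus r_j}.$$
The Chow ring of a Grassmann bundle is generated over that of the base by the Chern classes of the tautological subbundle \cite[\S14.6]{Ful}, and $\CH(S\times T)\to\CH(S_E)$ is surjective. Hence the ring $\CH(S_E)$ is generated by the image of $\CH(S)$ and the Chern classes of the $\cS_j$. Write $\gamma_{i,j}=\gamma^i([\cS_j]-r_j)$ for $1\leq i\leq r_j$. By descending induction on $s$, the group $K(S_E)^{(s)}$ is generated by the products
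\begin{equation}\label{products}
x_E\cdot\gamma_{i_1,j_1}\cdots\gamma_{i_l,j_l},\qquad x\in K(S)^{(b)},\quad b+i_1+\dots+i_l\geq s .
\end{equation}

We compute the images of the factors under $\rho$. Since $\exp(B)=N$, proposition \ref{exponent} applied to $B$ shows that $\rho(x_E)$ is a constant, and this constant vanishes if $b>0$. Next $\rho(\gamma_{i,j})=\binom{r_j}{i}h^{ip^j}$. As $r_j$ is a power of $p$, this is zero for $i<r_j$, and it is $h^{w_j}$ for $i=r_j$.

Let now $\mathcal{G}$ be a coherent sheaf on $S_E$ with Euler characteristic prime to $p$, and let $s$ be the codimension of its support. Then $\rho$ does not vanish on one of the products (\ref{products}). So there are integers $k_1,\dots,k_e\geq0$ with
$$\sum_jk_jr_j\geq s\qquad\text{and}\qquad\sum_jk_jw_j<N .$$
Put $t_0=0$ and $t_j=k_1w_1+\dots+k_jw_j$. Both $t_j$ and $N$ are multiples of $w_j$ and $t_j<N$, so $t_j\leq N-w_j$. We have
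$$\sum_{j=1}^ek_jr_j=\sum_{j=1}^e\frac{t_j-t_{j-1}}{p^j}=\sum_{j=1}^{e-1}\Bigl(\frac1{p^j}-\frac1{p^{j+1}}\Bigr)t_j+\frac{t_e}{p^e},$$
which is an increasing function of each $t_j$. Replacing $t_j$ by $N-w_j$ and using (\ref{codim}), we get $s\leq N-1-c(A)$. The support of $\mathcal{G}$ therefore has dimension at least $c(A)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Corollary \ref{lower} and propositions \ref{exponent} and \ref{upper} give
\begin{equation}\label{bounds}
\max_{p\mid N}\bigl(\exp(A_p)-1\bigr)\ \leq\ \rdim X\ \leq\ \sum_{p\mid N}c(A_p).
\end{equation}
Together with theorem \ref{generic}, this proves 2).

If $\exp(A)=p^e$, then $r_j\leq N/p^j$ by (\ref{albert}), whence
\begin{equation}\label{maximum}
c(A)\leq\Bigl(1-\frac1p\Bigr)\sum_{j=0}^{e-1}\frac{N}{p^j}=N-\frac{N}{p^e}.
\end{equation}
Thus $p^e-1\leq\rdim X\leq N-N/p^e$. This gives $\rdim X=N-1$ if $p^e=N$, and $\rdim X<N-1$ if $p^e<N$. If $N$ has at least two prime factors, then (\ref{bounds}) and (\ref{maximum}) give
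$$\rdim X\leq\sum_{p\mid N}\bigl(\ind(A_p)-1\bigr)<\prod_{p\mid N}\ind(A_p)-1=N-1 .$$
This proves 1).
\end{proof}

For example, if $A$ is a central division algebra over a number field, then $\rdim X=3$ in degree $4$ and $\rdim X=4$ in degree $5$. In degree $6$ the conjectured value is $5$, while (\ref{bounds}) gives $2\leq\rdim X\leq3$. We do not determine the exact value when the index has several prime factors.

\begin{cor}
Let $1\leq e\leq n$. The largest value of $\rdim\SB(A)$, for $A$ of index $p^n$ and exponent $p^e$ over an extension of $F$, is $p^n-p^{n-e}$.
\end{cor}

\begin{proof}
This number is an upper bound by (\ref{maximum}). Let $B$ be of degree and exponent $p^n$, and let $A$ be obtained from $B$ by extending scalars to the function field of $\SB(B^{p^e})$. Then $A^{p^e}$ is split, and (\ref{reduction}) gives $\ind(A^{p^j})=p^{n-j}$ for $j<e$. Hence $A$ has index $p^n$ and exponent $p^e$, and $c(A)=p^n-p^{n-e}$. Theorem \ref{generic} applied to $A$ gives the result.
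\end{proof}

The value can be much smaller for decomposable algebras. The inequality between the index and the Euler characteristic used below is of a known type (see \cite{Hau}, \cite{ELW}, \cite{Kol}), and we include its short proof.

\begin{theo}\label{decomposable}
Assume that the characteristic of $F$ is not $p$.\\
1) One has $\rdim\SB(A)\geq\delta_p(A)\geq(p-1)\,v_p(\ind(A))$.\\
2) If $A$ is a division algebra and a tensor product of $n$ central simple algebras of degree $p$, then $\rdim\SB(A)=n(p-1)$.\\
3) Let $p=2$, and let $Q$ be the projective quadric of a non-degenerate quadratic form of dimension $2n+1\geq3$ whose even Clifford algebra is a division algebra. Then $\rdim Q=n$.
\end{theo}

\begin{proof}
1) Put $d=\delta_p(A)$. The class of a sheaf with support of dimension $d$ is an integral combination of classes $[\cO_Z]$, with $Z\subset X$ integral of dimension at most $d$. So there is such a $Z$ of dimension $d$ with $p\nmid\chi(Z,\cO_Z)$. By Gabber's theorem \cite[Theorem 2.1]{IT}, there is a surjective, generically finite morphism $Z'\to Z$ of degree $\nu$ prime to $p$, where $Z'$ is a smooth projective variety over a finite extension of $F$. We compute Euler characteristics and degrees over $F$. The push-forward of $[\cO_{Z'}]$ differs from $\nu[\cO_Z]$ by classes supported in dimension less than $d$. Hence $\chi(Z',\cO_{Z'})\equiv\nu\,\chi(Z,\cO_Z)\not\equiv0\pmod p$.

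The Todd polynomial of degree $d$ becomes integral after multiplication by an integer $\mu$ with $v_p(\mu)=\lfloor d/(p-1)\rfloor$, see \cite[\S1.7]{Hir}. By the Riemann--Roch theorem, $\mu\,\chi(Z',\cO_{Z'})$ is the degree of a zero-cycle on $Z'$. Since $Z'$ maps to $X$, this degree is a multiple of $\ind(A)$. Therefore $v_p(\ind(A))\leq d/(p-1)$, and we conclude by corollary \ref{lower}.

2) The product of the Severi--Brauer varieties of the $n$ factors is acyclic of dimension $n(p-1)$, and it maps to $X$ by the Segre morphism. The claim follows from 1) and proposition \ref{upper}.

3) Take for $A$ the even Clifford algebra, which is a tensor product of $n$ quaternion algebras. By \cite{Kuz} and \cite{ABB}, $\Db(Q)$ has a semiorthogonal decomposition given by $2n-1$ line bundles and one exceptional object $V$ with $\End(V)\simeq A$. Corollary \ref{lower} and 1) give $\rdim Q\geq n$. On the other hand each line bundle generates a copy of $\Db(\operatorname{Spec}F)$. By proposition \ref{upper}, the category $\langle V\rangle\simeq\langle\cV_1\rangle$ is equivalent to an admissible subcategory of the derived category of a product of $n$ conics. Hence $\rdim Q\leq n$.
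\end{proof}

In characteristic different from $p$, algebras of index $p^n$ and exponent $p$ thus give both the values $n(p-1)$ and $p^{n-1}(p-1)$, although their powers have the same indices. These two values differ as soon as $n\geq2$ and $p^n\neq4$.

\end{document}
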